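\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\n}{\nabla}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Einstein Five--Manifolds with a Unit Killing Vector Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider compact Einstein $5$--manifolds with a non--parallel unit
Killing vector field $\xi$. If the curvature of the planes containing
$\xi$ is pointwise $\frac14$--pinched, or if $\xi$ is the Reeb field of a
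normal almost contact metric structure, we show that the manifold is
Sasaki--Einstein up to scale or is covered by a Wang--Ziller space. The
result extends to quasi--Einstein metrics of constant scalar curvature
and non--negative quasi--Einstein constant.
\end{abstract}

\maketitle

\section{Introduction}

Killing vector fields of constant length underlie the Kaluza--Klein
construction of Einstein metrics \cite[Chapter 9]{Besse}. If such a field
$\xi$ is not parallel, the Einstein constant is positive. A compact
example of dimension $3$ is then a spherical space form, and in dimension
$4$ there is none, the Euler characteristic being positive. The
classification problem thus begins in dimension $5$, where two families
are known. One consists of the Sasaki--Einstein manifolds. The other
consists of the homogeneous Einstein metrics on the circle bundles
$(\SU(2)\times\SU(2))/\mathrm U(1)$ over $S^2\times S^2$, see \cite{WZ}.
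We call these {\em Wang--Ziller spaces}, and count $S^3\times S^2$ among
them. It is natural to ask whether there are any others.

The main result in this direction is the solution of the
odd--dimensional Goldberg conjecture by Boyer and Galicki \cite{BG} (see
also \cite{ADM2}), which builds on Sekigawa's theorem \cite{Sekigawa}: a
compact Einstein $K$--contact manifold is Sasakian. The $K$--contact
condition says that all planes containing $\xi$ have curvature exactly
$1$. It makes the local quotients by $\xi$ almost K\"ahler and Einstein.
Under a mere inequality on these curvatures, as for the weak $K$--contact
structures of \cite{Rovenski}, neither property is available, and the
eigenvalues of $\n\xi$ may {\em a priori} vary from point to point.

Instead of the contact condition, one can retain the other half of the
definition of a Sasakian structure, namely normality. The analogous
problem in dimension $4$ is the classification of compact Hermitian
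Einstein surfaces. There LeBrun \cite{L1} showed that exactly two
non--K\"ahler solutions exist, the Page and the Chen--LeBrun--Weber
metrics. Both are inhomogeneous, and one could expect similar exceptions
in dimension $5$.

The same questions arise for the equation
\begin{equation}\label{eta}
\Ric_g=\lambda g+\mu\,\eta\otimes\eta,\qquad \eta:=g(\xi,\cdot),\qquad
\lambda,\mu\in\mathbb R .
\end{equation}
By a theorem of Ghosh it governs the compact quasi--Einstein manifolds of
constant scalar curvature, cf.~\cite{CVW}. Cochran, Valiyakath and Wylie
\cite{CVW} recently classified its solutions in dimension $4$,
constructed homogeneous ones on $S^2\times S^3$, and asked to what extent
there are solutions in dimension at least $5$ which are not $K$--contact.

In this paper we solve the normal case and the $\frac14$--pinched case in
dimension $5$. Section 2 reduces (\ref{eta}) to the Einstein--Maxwell
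equations on local $4$--dimensional quotients. In Section 3 we derive a
divergence formula for the almost complex structure defined by the
self--dual part of $d\eta$. It is an Einstein--Maxwell version of
identities of Sekigawa \cite{Sekigawa} and LeBrun \cite{L2}, and contains
a curvature term of unknown sign. Section 4 compensates this term by a
second formula, built from the anti--self--dual part of $d\eta$, and
proves integrability under the pinching assumption. The device of
integrating over $M$ a Sekigawa--type formula which lives on a merely
local quotient is due to Moroianu, Nagy and Semmelmann \cite{MNS}. In
Section 5 we show that integrability forces the eigenvalues of $\n\xi$ to
be constant, by testing a localization formula on solutions of a wave
equation.

Let us say that $(M^5,g,\xi)$ is {\em of product type} if its local
quotients are products of two surfaces of constant curvature, and $d\eta$
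is a constant linear combination of their area forms.

\begin{theorem}\label{main}
Let $(M^5,g)$ be a compact connected Riemannian manifold with a
non--parallel unit Killing vector field $\xi$, satisfying (\ref{eta})
with $\lambda\ge0$. Assume one of the following:
\begin{enumerate}
\item[(i)] at every point, the least sectional curvature of a plane
containing $\xi$ is at least one quarter of the greatest;
\item[(ii)] $\xi$ is the Reeb field of a normal almost contact metric
structure on $(M,g)$.
\end{enumerate}
Then either $(g,\xi)$ is Sasakian after a constant rescaling, or it is of
product type. In particular, if $g$ is Einstein, then up to scale $(M,g)$
is Sasaki--Einstein or is finitely covered by a Wang--Ziller space.
\end{theorem}

Thus the Page and Chen--LeBrun--Weber metrics have no counterpart here.
In Section 7 we also classify the Einstein examples of non--negative
sectional curvature. We do not know whether Theorem \ref{main} holds with
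neither (i) nor (ii), and we do not claim that $\frac14$ is optimal.

\section{The Transversal Einstein--Maxwell Structure}

Let $(M^5,g,\xi)$ be compact, connected and oriented, with $\xi$ a
non--parallel unit Killing field, and assume (\ref{eta}) with
$\lambda\ge0$. The constant $\Ric_g(\xi,\xi)=|\n^g\xi|^2$ is positive,
and we rescale so that it equals $1$. The Einstein case is then
$\lambda=1$.

We write $g=\eta^2+h$. The tensors $h$ and $F:=d\eta=2\n^g\eta$ project
to the local quotients of $M$ by $\xi$. Unless $g$ is mentioned, all
computations take place on these oriented $4$--manifolds, and $\n$,
$\dv$, $\Delta=\dv\circ\,d$ and $\Ric$ refer to $h$. A vector field $Z$
canonically attached to $(h,F)$ has a global horizontal lift to $M$.
Since $\vol_g=\eta\wedge\vol_h$, the lift has the same divergence, and so
\begin{equation}\label{stokes}
\int_M\dv Z\ \vol_g=0 .
\end{equation}

We identify $1$--forms with vectors, and $2$--forms with skew--symmetric
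endomorphisms by $\phi(X,X')=\la\phi X,X'\ra$. On $2$--forms we use the
product $(\phi,\phi')=-\frac14\tr(\phi\phi')$ and its norm $|\cdot|$.
Then $\phi^2=-|\phi|^2\Id$ for $\phi\in\Lambda^\pm$, and $\Lambda^+$
commutes with $\Lambda^-$. Identifying $4$--forms with functions, we have
for $1$--forms $\gamma,\gamma'$
\begin{equation}\label{wedge}
\gamma\wedge\gamma'\wedge\phi=\la(*\phi)\gamma,\gamma'\ra,\qquad
d(\gamma\wedge\phi)=-\dv((*\phi)\gamma).
\end{equation}
We denote by $\{X_k\}$ a local orthonormal frame, and set
$\dv\phi=\sum(\n_{X_k}\phi)X_k$. Finally, let
$$
u:=F^+,\qquad v:=F^-,\qquad a:=|u|,\qquad b:=|v|,\qquad
r:=\lambda+\tfrac12 .
$$

\begin{lemma}\label{KK}
The forms $u$ and $v$ are closed and divergence free, and
$$
a^2+b^2=1,\qquad \Ric=r\,\Id-uv\ \ge\ r-ab\ \ge\ 0 .
$$
At each point, the curvatures of the planes containing $\xi$ fill the
interval $[\frac14(a-b)^2,\frac14(a+b)^2]$.
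\end{lemma}

\begin{proof}
By O'Neill's formulas \cite[Chapter 9]{Besse}, the plane spanned by $\xi$
and a horizontal unit vector $X$ has curvature $\frac14|FX|^2$, and
(\ref{eta}) amounts to $-\frac14\tr F^2=1$, $\dv F=0$ and
$\Ric=\lambda\Id-\frac12F^2$. Now $dF=0$ and
$F^2=-(a^2+b^2)\Id+2uv$, where $uv$ is symmetric and trace--free with
eigenvalues $\pm ab$.
\end{proof}

Let $\cR$ be the curvature operator of $h$, so that
$R_{X,X'}=-\cR(X\wedge X')$. Its diagonal blocks $A^\pm$ on $\Lambda^\pm$
have trace $r$. If $E=-uv$ denotes the trace--free Ricci tensor, then
\begin{equation}\label{block}
\cR(\phi)^-=\tfrac12(E\phi+\phi E),\qquad \phi\in\Lambda^+ .
\end{equation}
The Weitzenb\"ock formula for harmonic $2$--forms gives
\begin{equation}\label{weitz}
\tfrac12\Delta a^2=|\n u|^2-2(A^+u,u)+2ra^2,\qquad
\tfrac12\Delta b^2=|\n v|^2-2(A^-v,v)+2rb^2 .
\end{equation}
Adding these equations, we obtain
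\begin{equation}\label{sum}
(A^+u,u)+(A^-v,v)=r+\tfrac12\left(|\n u|^2+|\n v|^2\right).
\end{equation}

\section{The Transversal Almost Complex Structure}

In this section we assume $a>0$ everywhere. We complete the almost
complex structure $J_1:=u/a$ to a local orthonormal frame $J_1,J_2,J_3$
of $\Lambda^+$ with $J_1J_2=J_3$, and put $J_0=\Id$, $R_i=\cR(J_i)$ and
$A_{ij}=(R_i,J_j)$. There are $1$--forms $\theta_i$ such that, for
$(i,j,k)$ a cyclic permutation of $(1,2,3)$,
\begin{equation}\label{structure}
\n J_i=\theta_k\otimes J_j-\theta_j\otimes J_k,\quad
d\theta_i+\theta_j\wedge\theta_k=-R_i,\quad
dR_i=\theta_k\wedge R_j-\theta_j\wedge R_k .
\end{equation}
From (\ref{block}) we get
\begin{equation}\label{asd}
R_1^-=av,\qquad R_2^-=R_3^-=0 .
\end{equation}
Let $\sigma:=\frac12d\log a$ and $y_i:=J_i\theta_i$. The equation
$\dv u=0$ reads $y_2+y_3=2\sigma$. We can therefore define a local vector
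field $y$ by
$$
y_2=\sigma+y,\qquad y_3=\sigma-y .
$$
Rotating $(J_2,J_3)$ through a variable angle $\alpha$ changes $\theta_1$
into $\theta_1+d\alpha$ and $y$ into $e^{2\alpha J_1}y$. In particular we
may assume $\theta_1=0$ at any given point. If $y=0$, then
$\theta_3=J_1\theta_2$. This means $\n_{J_1X}J_1=J_1\n_XJ_1$, so $J_1$ is
integrable.

Consider the metric connection
$$
\cD:=\n-2\theta_1\otimes J_1
-\tfrac12(\theta_2\otimes J_2+\theta_3\otimes J_3)
$$
and the endomorphism $T:X\mapsto\cD_Xy$. Under a rotation of the frame,
$T$ becomes $e^{2\alpha J_1}T$. We shall use the notation
\begin{gather*}
q=|\sigma|^2,\quad Y=|y|^2,\quad m=A_{11}-r=-A_{22}-A_{33},\quad
s_i=\la J_iy,\sigma\ra,\quad t_i=\tr(J_iT),\\
(w_0,w_1,w_2,w_3)=(A_{22}-A_{33},\,2A_{23},\,-2A_{13},\,-2A_{12}),\quad
(\epsilon_0,\epsilon_1,\epsilon_2,\epsilon_3)=(1,1,\tfrac12,\tfrac12).
\end{gather*}
Note that $\sum_{i=0}^3s_i^2=qY$, that
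$|\theta_2|^2+|\theta_3|^2=2(q+Y)$, and that
\begin{equation}\label{kato}
|\n u|^2=a^2(6q+2Y)\ \ge\ \tfrac32|da|^2 .
\end{equation}
The last inequality is Seaman's refined Kato inequality \cite{Seaman}.

\begin{lemma}\label{first}
We have $m=Y-q-\dv\sigma$, and
$$
w_i=t_i-s_i\quad(i=0,1),\qquad w_i=t_i+2s_i\quad(i=2,3).
$$
\end{lemma}

\begin{proof}
For a vector field $z$ put $D_iz=\tr(J_i\circ\n z)$ and
$Dz=(D_1z,D_2z,D_3z)$. Thus $D_0=\dv$, and $dz\wedge J_j=-D_jz$ for
$j\ge1$. In particular $D\sigma=0$. We compute at a point where
$\theta_1=0$. There $\n J_2=-\theta_3\otimes J_1$ and
$\n J_3=\theta_2\otimes J_1$, whence
\begin{equation}\label{table}
\begin{split}
D(-J_2z)&=\big(-D_3z-\la J_3z,y_3\ra,\ \ D_0z+\la z,y_3\ra,\ \
D_1z-\la J_1z,y_3\ra\big),\\
D(-J_3z)&=\big(D_2z+\la J_2z,y_2\ra,\ \ -D_1z+\la J_1z,y_2\ra,\ \
D_0z+\la z,y_2\ra\big).
\end{split}
\end{equation}
By (\ref{structure}), $D_j\theta_i=2A_{ij}$ for $i=2,3$. Applying
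(\ref{table}) to $\theta_i=-J_iy_i$ gives
$A_{22}+A_{33}=\dv\sigma+q-Y$ and
\begin{equation}\label{w}
w_0=D_0y,\quad w_1=D_1y-2s_1,\quad w_2=D_2y+2s_2,\quad w_3=D_3y+2s_3 .
\end{equation}
On the other hand
$t_i=D_iy-\frac12\la J_iJ_2y,\theta_2\ra-\frac12\la J_iJ_3y,\theta_3\ra$,
that is,
\[
t_0=D_0y+s_0,\quad t_1=D_1y-s_1,\quad t_2=D_2y,\quad t_3=D_3y .\qedhere
\]
\end{proof}

\begin{proposition}\label{bianchi}
The vector field $V:=\sum_{i=0}^3\epsilon_iw_iJ_iy$ does not depend on
the frame, and
\begin{equation}\label{divV}
\dv(a^2V)=a^2\Big(\sum_{i=0}^3\epsilon_iw_i(w_i+5s_i)+3mY
+2\Ric(y,y)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $n_i=\theta_i+J_i\sigma$ for $i=2,3$, so that $n_2=-J_2y$ and
$n_3=J_3y$. Using (\ref{asd}) one finds $V=R_2n_2+R_3n_3$. This is
independent of the frame, because $(n_2,n_3)$ and $(R_2,R_3)$ rotate like
$(J_2,J_3)$. At a point where $\theta_1=0$, equations (\ref{wedge}),
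(\ref{structure}) and (\ref{asd}) yield
\begin{equation}\label{dV}
\dv V=-d(n_2\wedge R_2+n_3\wedge R_3)
=\sum_{i=2}^3\sum_{j=1}^3A_{ij}D_jn_i
-(n_2\wedge\theta_3+\theta_2\wedge n_3)\wedge R_1 .
\end{equation}
By (\ref{table}) and (\ref{w}),
$$
Dn_2=(s_3-w_3,\ w_0+s_0-Y,\ w_1+s_1),\quad
Dn_3=(s_2-w_2,\ w_1+s_1,\ -w_0-s_0-Y).
$$
Hence the double sum in (\ref{dV}) equals
$$
\sum_{i=0,1}w_i(w_i+s_i)+\frac12\sum_{i=2,3}w_i(w_i-s_i)+mY .
$$
Next, let $P:=-J_3(*R_1)J_2=A_{11}\Id+A_{12}J_3+A_{13}J_2+E$. By
(\ref{wedge}),
\begin{align*}
(n_2\wedge\theta_3+\theta_2\wedge n_3)\wedge R_1
&=\la Py,y_3\ra-\la Py_2,y\ra\\
&=-w_2s_2-w_3s_3-2mY-2\Ric(y,y).
\end{align*}
Altogether $\dv V=\sum\epsilon_iw_i(w_i+s_i)+3mY+2\Ric(y,y)$. The claim
follows since $d(a^2)=4a^2\sigma$ and
$\la V,\sigma\ra=\sum\epsilon_iw_is_i$.
\end{proof}

The following consequence is a transversal form of the
four--dimensional arguments of \cite{Sekigawa} and \cite{ADM1}. Here $a$
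is allowed to vanish.

\begin{corollary}\label{const}
If $a$ is constant, then $(g,\xi)$ is Sasakian after rescaling, or of
product type.
\end{corollary}

\begin{proof}
If $a>0$, then $\sigma=0$ and $m=Y$, so $\dv V\ge3Y^2$. By (\ref{stokes})
and (\ref{kato}), $\n u=0$. This is trivially true if $a=0$. Reversing
the orientation gives $\n v=0$.

If $ab=0$, then $F$ is a K\"ahler structure for $h$, which says that
$(\frac14g,2\xi)$ is Sasakian. If $ab\ne0$, the two eigenspaces of $uv$
are parallel planes, preserved by the parallel form $F$. Thus $h$ is
locally a product of surfaces, whose curvatures are
$\lambda+\frac12(a\pm b)^2$ by Lemma \ref{KK}.
\end{proof}

\section{The Integral Formula}

We still assume $a>0$. When $a$ is not constant, the function $m$ in
(\ref{divV}) has no sign. According to (\ref{sum}), what we control is
\begin{equation}\label{sum2}
a^2m+(A^-v,v)=rb^2+a^2(3q+Y)+\tfrac12|\n v|^2 .
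\end{equation}
We therefore look for a divergence containing the term $(A^-v,v)Y$.

On general endomorphisms we use the product $\la S,S'\ra=\tr(S^tS')$ and
its norm $\|\cdot\|$. At a given point choose an orthonormal basis
$I_1,I_2,I_3$ of $\Lambda^-$ with $v=bI_1$, and let $\mathbb H$ be the
span of $J_0,\dots,J_3$. We write $S=S_0+S_1+S_2$ according to the
orthogonal decomposition
$$
\mathrm{End}(\mathbb R^4)=\mathbb H\ \oplus\ \mathbb HI_1\ \oplus\
(\mathbb HI_2+\mathbb HI_3).
$$
Then $\la S_0,S'_0\ra=\frac14\sum_{i=0}^3\tr(J_iS)\tr(J_iS')$, and
\begin{equation}\label{conj}
\sum_jI_jSI_j=-3S_0+S_1+S_2,\qquad vSv=b^2(-S_0-S_1+S_2).
\end{equation}
For a section $\phi$ of $\Lambda^-$ set
$$
U_\phi:=\sum_k\la\phi y,TX_k\ra\,\phi X_k,\qquad\text{and let}\qquad
U:=\sum_jU_{I_j}.
$$
Since $\phi$ commutes with $J_1$, the vector fields $U$ and $U_v$ are
independent of all choices. We also introduce the $2$--form
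$\rho:=-d\theta_1=R_1+\theta_2\wedge\theta_3$ and the endomorphism
$\Theta:X\mapsto(\n_{vX}v)y$. From (\ref{asd}) we get
\begin{equation}\label{rho}
|\rho^-|\le ab+\tfrac12|\theta_2||\theta_3|\le ab+\tfrac12(q+Y).
\end{equation}

\begin{lemma}\label{divU}
The following identities hold:
\begin{align*}
\dv U&=-3\|T_0\|^2+\|T_1\|^2+\|T_2\|^2+rY-3\la\rho^-y,J_1y\ra,\\
\dv U_v&=b^2\big(-\|T_0\|^2-\|T_1\|^2+\|T_2\|^2\big)+\la\Theta,T\ra
+(A^-v,v)Y-3(\rho,v)\la vy,J_1y\ra .
\end{align*}
\end{lemma}

\begin{proof}
The connection $\n^0=\n-\frac12\sum_{i=1}^3\theta_i\otimes J_i$ preserves
each $J_i$, and its curvature is the $\Lambda^-$--valued part of $R$. As
$\cD=\n^0-\frac32\theta_1\otimes J_1$, we have
$$
R^{\cD}_{X,X'}=-\cR(X\wedge X')^-+\tfrac32\rho(X,X')J_1 .
$$
For $\phi\in\Lambda^-$, the relation $\sum\phi X_k\wedge X_k=-2\phi$ then
gives
$$
\sum_k\cD^2_{\phi X_k,X_k}y=\frac12\sum_kR^{\cD}_{\phi X_k,X_k}y
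=(A^-\phi)y-3(\rho,\phi)J_1y,
$$
where the second derivative uses $\n$ on the $1$--form factor. The
connections $\cD$ and $\n$ act in the same way on anti--self--dual
endomorphisms. Hence, at a point where $\dv\phi=0$,
$$
\dv U_\phi=\la\phi T\phi,T\ra+\sum_k\la(\n_{\phi X_k}\phi)y,TX_k\ra
+(A^-\phi,\phi)Y-3(\rho,\phi)\la\phi y,J_1y\ra .
$$
We apply this to $v$, and to a frame $I_j$ which is parallel at the
point, and use (\ref{conj}).
\end{proof}

\begin{lemma}\label{theta}
We have $\Theta_1=0$ and
$$
\la\Theta_0,T_0\ra=a^2\sum_{i=0}^3t_is_i,\qquad \|\Theta_0\|^2=4a^4qY,
\qquad\|\Theta\|^2=b^2|\n v|^2Y\ge6a^4qY .
$$
\end{lemma}

\begin{proof}
First,
$\tr(J_iv\Theta)=\sum\la J_iy,(\n_{vX_k}v)vX_k\ra
=b^2\la J_iy,\dv v\ra=0$. So $\Theta_1=0$ where $b>0$, while $\Theta=0$
where $b=0$. Using $\dv v=0$ again,
$$
\sum_k(\n_{vX_k}v)X_k=-\sum_k(\n_{X_k}v)vX_k=-\dv(v^2)=d(b^2)
=-4a^2\sigma .
$$
Therefore $\tr(J_i\Theta)=4a^2s_i$, which gives the two formulas for
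$\Theta_0$. The value of $\|\Theta\|^2$ is immediate. Where $b>0$, the
inequality (\ref{kato}) for the opposite orientation shows that
$b^2|\n v|^2\ge\frac32|b\,db|^2=6a^4q$. Where $b=0$, the function $a$ is
maximal and $q=0$.
\end{proof}

\begin{proposition}\label{integrable}
If $a\ge3b$ on $M$, then $J_1$ is integrable.
\end{proposition}

\begin{proof}
Let $\kappa:=\frac3{10}+3b^2$. The hypothesis gives
\begin{equation}\label{range}
b^2\le\tfrac1{10},\qquad a^2\ge\tfrac9{10},\qquad ab\le\tfrac3{10},\qquad
6b^2\le\kappa\le\tfrac35 .
\end{equation}
Consider $Z:=a^2V+\frac3{10}U+3U_v$. By (\ref{divV}), (\ref{sum2}) and
the last two lemmas, $\dv Z\ge Q_1+Q_2+Q_3$, where
\begin{align*}
Q_1&=a^2\sum_i\big(\epsilon_iw_i(w_i+5s_i)+3t_is_i\big)
-(\tfrac9{10}+3b^2)\|T_0\|^2+(\tfrac3{10}-3b^2)\|T_1\|^2,\\
Q_2&=\kappa\|T_2\|^2+3\la\Theta_2,T_2\ra+\tfrac32|\n v|^2Y,\\
Q_3&=a^2(9q+3Y)Y+2a^2\Ric(y,y)+\kappa\,(r-3|\rho^-|)Y .
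\end{align*}

Suppose $b>0$. Completing the square, and using $\kappa\ge6b^2$ and Lemma
\ref{theta}, we find
$$
Q_2\ge\frac{3\|\Theta\|^2}{2b^2}-\frac{3\|\Theta_2\|^2}{8b^2}
=\frac{9\|\Theta\|^2+3\|\Theta_0\|^2}{8b^2}
\ge\frac{33\,a^4}{4\,b^2}\,qY\ge74\,a^2qY .
$$
The resulting bound also holds where $b=0$, since $\Theta$ and $q$ vanish
there.

From $r\ge\frac12$ and (\ref{range}) we get
$2a^2(r-ab)+\kappa(r-3ab)\ge\frac9{25}-\frac6{25}>0$ and
$\frac32\kappa\le a^2$. Together with (\ref{rho}) and Lemma \ref{KK},
this shows
$$
Q_3\ge a^2(8q+2Y)Y .
$$

In $Q_1$ the last term is non--negative, and
$(\frac9{10}+3b^2)\|T_0\|^2\le\frac13a^2\sum t_i^2$. We substitute the
values of $w_i$ from Lemma \ref{first} and use $qY=\sum s_i^2$. The
three estimates add up to
$$
a^{-2}\dv Z\ \ge\ 2Y^2+\sum_{i=0,1}\Big(\tfrac23t_i^2+6t_is_i+78s_i^2\Big)
+\sum_{i=2,3}\Big(\tfrac16t_i^2+\tfrac{15}2t_is_i+89s_i^2\Big).
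$$
Both quadratic forms are positive definite, because $36<208$ and
$\frac{225}4<\frac{178}3$. Now (\ref{stokes}) forces $y=0$.
\end{proof}

\section{The Integrable Case}

This section is devoted to the following statement, which needs no
pinching.

\begin{proposition}\label{rigid}
If $a>0$ on $M$ and $J_1$ is integrable, then $a$ is constant.
\end{proposition}

Suppose that $a$ is not constant. Let $\tau:=\sqrt a$, with range
$[\tau_0,\tau_1]\subset(0,1]$, and put
$$
x(\tau):=\frac ba=\sqrt{\tau^{-4}-1},\qquad
S(\tau):=\int_{\tau_0}^\tau x .
$$
Then
\begin{equation}\label{pencil}
u\wedge v=0,\qquad v\wedge v=-x^2\,u\wedge u .
\end{equation}

The metric $\hat h=\tau^2h$ is K\"ahler, with K\"ahler form $u$. Modulo
multiples of the metric, $\Ric_h=\Ric_{\hat h}+2\tau^{-1}\hat\n d\tau$.
Both Ricci tensors are $J_1$--invariant, hence so is $\hat\n d\tau$. Thus
$K:=J_1\mathrm{grad}_{\hat h}\tau$ is a holomorphic Killing field of
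$\hat h$, with $\iota_Ku=-d\tau$. This step is well known for Hermitian
Einstein--Maxwell metrics, cf.~\cite{L3}.

Near a zero of $K$, its flow is linear in normal coordinates. It follows
that $\tau$ is a Morse--Bott function on $M$, whose critical components
$C$ are of two kinds:
\begin{itemize}
\item closed orbits of $\xi$, transversally to which $K$ rotates two
complex lines with non--zero speeds $\nu_C,\nu'_C$;
\item $3$--manifolds, whose complex normal line $K$ rotates with a speed
$\nu_C\ne0$.
\end{itemize}
The speeds are the non--zero eigenvalues of $\hat\n d\tau$. All indices
and coindices are even, so there is just one component $C_0$ of local
minima and one component $C_1$ of local maxima
\cite[Section 2]{Atiyah}. The remaining components, which we call {\em
saddles}, are closed orbits with $\nu_C\nu'_C<0$ and
$\tau_0<\tau(C)<\tau_1$.

\begin{lemma}\label{psi}
There is a $\xi$--invariant function $\psi$ on $M$ with
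$\iota_Kv=-d\psi$ and $|\psi|\le S(\tau)$.
\end{lemma}

\begin{proof}
The field $K$ preserves $\hat h$, $\tau$ and $u$. It therefore preserves
$h$ and $\Ric=r\Id-uv$, and so also $v$. Hence $\iota_Kv$ lifts to a
closed $1$--form on $M$ which vanishes on $\xi$.

We claim that $b_1(M)=0$. Otherwise, as $\Ric_g\ge0$, there is a parallel
vector field $X\ne0$ on $M$. It lies in the kernel of $\Ric_g$, so
$\eta(X)=0$, and differentiation gives $FX=0$. Then $a=b$ everywhere, and
$a$ is constant, contrary to our assumption.

Thus $\psi$ exists. It is constant on each critical component, and we
normalize it to vanish on $C_0$. We have $|d\psi|=b|K|=x|d\tau|$.
Integrating along the gradient lines of $\tau$ which descend to $C_0$
gives $|\psi|\le S(\tau)$ on a dense subset of $M$, hence everywhere.
\end{proof}

The next lemma is a case of the Atiyah--Bott--Berline--Vergne
localization formula, whose version for foliations is due to Goertsches,
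Nozawa and T\"oben \cite{GNT}. Since we need non--polynomial integrands,
we include the usual argument.

\begin{lemma}\label{loc}
There are constants $c_C,c'_C,c''_C$ such that every smooth solution
$\Phi(\tau,\psi)$ of $\Phi_{\tau\tau}=x^2\Phi_{\psi\psi}$ on
$[\tau_0,\tau_1]\times\mathbb R$ satisfies
\begin{equation}\label{abbv}
\sum_C\big(c_C\Phi-c'_C\Phi_\tau-c''_C\Phi_\psi\big)(\tau(C),\psi(C))=0 .
\end{equation}
If $\dim C=1$, then $c'_C=c''_C=0$ and $c_C$ has the sign of
$\nu_C\nu'_C$. If $\dim C=3$, then $c'_C$ has the sign of $\nu_C$.
\end{lemma}

\begin{proof}
Let $\gamma=\Phi_\tau u+\Phi_\psi v$. Then $\iota_K\gamma=-d\Phi$, and by
(\ref{pencil})
$$
d\gamma=-\tfrac12\iota_K\big(\Phi_{\tau\tau}\,u\wedge u
+2\Phi_{\tau\psi}\,u\wedge v+\Phi_{\psi\psi}\,v\wedge v\big)=0 .
$$
Off the critical set, $\vartheta=\hat h(K,\cdot)/\hat h(K,K)$ satisfies
$\vartheta(K)=1$ and $\iota_Kd\vartheta=0$. For
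$\beta:=\vartheta\wedge(\Phi\,d\vartheta-\gamma)$ we obtain
$\iota_Kd\beta=0$, so the $4$--form $d\beta$ vanishes. Moreover
$F\wedge\beta=0$ for reasons of degree. Hence $\eta\wedge\beta$ is
closed, and its integrals over the boundaries of the
$\varepsilon$--tubes around the critical components add up to zero.

Let $\varepsilon\to0$. Up to a common orientation sign, the limits are as
follows. Around a closed orbit $C$, the term $\vartheta\wedge\gamma$
contributes $O(\varepsilon^2)$. The integral of
$\vartheta\wedge d\vartheta$ over a transversal sphere tends to its value
$4\pi^2/(\nu_C\nu'_C)$ in the linear model. The limit is therefore
$$
\frac{4\pi^2\,\mathrm{length}(C)}{\nu_C\nu'_C}\,\Phi .
$$
Around a $3$--dimensional component, $\nu_C\vartheta$ extends smoothly in
polar coordinates and restricts to a connection form of the normal circle
bundle. Integration over the fibres gives the limit
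$$
c_C\Phi-\frac{2\pi}{\nu_C}\Big(\Phi_\tau\int_C\eta\wedge u
+\Phi_\psi\int_C\eta\wedge v\Big),
$$
with $c_C$ independent of $\Phi$. Finally $\int_C\eta\wedge u>0$, because
$C$ projects locally to a complex curve.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
The bound $|\psi|\le S$ and the statement of Lemma \ref{loc} are
unaffected if $\psi$ is replaced by $-\psi$. So we may assume
$\psi(C_1)\le0$. The contradiction will come from the strict convexity of
$$
p:=x^{-1/2}=\tau(1-\tau^4)^{-1/4},\qquad
p''=5\tau^3(1-\tau^4)^{-9/4}>0\qquad(0<\tau<1).
$$

For $k>0$, a solution of $f''=k^2x^2f$ with $f(\tau_1)=0$ and
$f'(\tau_1)<0$ is positive, decreasing and convex on $[\tau_0,\tau_1)$.
Let $f_k$ be the one with $f_k(\tau_0)=1$. We insert
$\Phi=f_k(\tau)e^{k\psi}$ into (\ref{abbv}) and let $k\to\infty$.

Choose $\tau_0<\tau_*<\tau_{**}<\tau_1$ such that $\tau\le\tau_*$ on all
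saddles, and set $G(\tau)=\frac12\int_{\tau_0}^\tau pp''$. On
$[\tau_0,\tau_{**}]$ the function $x$ is smooth and positive. By the
Liouville--Green expansion \cite[Chapter 10]{Olver}, the equation has two
solutions there which satisfy, uniformly in $\tau$,
$$
f_\pm=p\,e^{\pm kS}\Big(1\mp\frac Gk+O(k^{-2})\Big),\qquad
\frac{f'_\pm}{f_\pm}=\pm kx+\frac{p'}p\mp\frac{G'}k+O(k^{-2}).
$$
Write $f_k=\alpha_-f_-+\alpha_+f_+$. The conditions $f_k>0>f'_k$ at
$\tau_{**}$ imply $|\alpha_+|f_+\le2\alpha_-f_-$ at that point, for large
$k$. On $[\tau_0,\tau_*]$ the second summand is thus exponentially small
compared with the first, and
$$
f_k=\frac{p}{p(\tau_0)}\,e^{-kS}\Big(1+\frac Gk+O(k^{-2})\Big),\qquad
\frac{f'_k}{f_k}=-kx+\frac{p'}p+\frac{G'}k+O(k^{-2}).
$$

We can now expand the terms of (\ref{abbv}).
\begin{itemize}
\item On $C_1$ we have $\Phi=\Phi_\psi=0$ and, by convexity,
$|\Phi_\tau|\le|f'_k(\tau_*)|$. This term is exponentially small.
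\item A saddle with $\psi<S(\tau)$ gives an exponentially small term. By
Lemma \ref{psi}, every other saddle has $\psi=S(\tau)$. It contributes
$$
c_C\,\frac{p(\tau(C))}{p(\tau_0)}\Big(1+\frac{G(\tau(C))}k\Big)+O(k^{-2}),
\qquad c_C<0,\quad G(\tau(C))>0 .
$$
\item If $\dim C_0=1$, then $C_0$ contributes exactly $c_{C_0}>0$. If
$\dim C_0=3$, it contributes an affine function of $k$, plus
$-c'_{C_0}G'(\tau_0)/k+O(k^{-2})$, where $c'_{C_0}G'(\tau_0)>0$.
\end{itemize}
The total coefficient of $1/k$ must vanish, and no contribution to it is
positive. Hence $\dim C_0=1$, and there is no saddle with $\psi=S(\tau)$.
But then the left hand side of (\ref{abbv}) tends to $c_{C_0}>0$, which
is absurd.
\end{proof}

\section{Proof of Theorem \ref{main}}

Both alternatives in the first assertion are local, so we may pass to an
oriented cover and normalize as in Section 2. By Corollary \ref{const} it
suffices to show that $a$ is constant.

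Assume (i). By Lemma \ref{KK} we have $2|a-b|\ge a+b$. At each point,
therefore, either $a\ge3b$ or $b\ge3a$. These conditions are closed and
exclude each other. Since $M$ is connected, we can choose the orientation
so that $a\ge3b$ everywhere. Propositions \ref{integrable} and
\ref{rigid} show that $a$ is constant.

Assume (ii), and let $\varphi$ be the structure endomorphism. Normality
implies that $\varphi$ is $\xi$--invariant, that it projects to an
integrable $h$--orthogonal complex structure $J$, and that $F$ is of type
$(1,1)$, see \cite[Chapter 6]{Blair}. For the orientation defined by $J$
we then have $u=f\omega$, where $\omega$ is the fundamental form of $J$
and $f$ is a smooth function. If $\theta$ is the Lee form,
$d\omega=\theta\wedge\omega$, then $du=0$ gives $df=-f\theta$. So $f$
vanishes identically or nowhere. In the first case $a=0$. In the second
$J_1=\pm J$, and Proposition \ref{rigid} applies.

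It remains to identify the Einstein manifolds of product type. By Myers'
theorem the universal cover $\widetilde M$ is compact. Its local
quotients are open subsets of a product of two round spheres, on which
$\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ acts preserving $h$ and $F$. Let
$X\mapsto H_X$ be the equivariant moment map, $\iota_XF=-dH_X$. The
fields $X+H_X\xi$, with $X$ lifted horizontally, preserve $\eta$ and $h$,
and form a Lie algebra of local Killing fields isomorphic to
$\mathfrak{su}(2)\oplus\mathfrak{su}(2)$. As $g$ is analytic, they extend
to $\widetilde M$ by \cite{Nomizu}, and generate an isometric action of
$\SU(2)\times\SU(2)$.

Consider a factor on which $F\ne0$. The rotation of this factor about a
given point lifts, above that point, to a non--zero multiple of $\xi$.
The action therefore has an open orbit, and is transitive. Its isotropy
group is connected and one--dimensional, hence a circle. Thus
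$\widetilde M$ is a Wang--Ziller space. \qed

\section{Non--negative Sectional Curvature}

In the presence of non--negative curvature neither (i) nor (ii) is
needed. The first step below is in the spirit of Seaman's work on
harmonic $2$--forms on positively curved $4$--manifolds \cite{Seaman}.

\begin{theorem}
A compact connected Einstein $5$--manifold of non--negative sectional
curvature which carries a non--parallel unit Killing vector field is, up
to scale, finitely covered by the round sphere or by a Wang--Ziller
space.
\end{theorem}

\begin{proof}
We orient and normalize as in Section 2. By O'Neill's formula, $h$ has
non--negative curvature. For unit forms $\phi_\pm\in\Lambda^\pm$, the
number $(A^+\phi_+,\phi_+)+(A^-\phi_-,\phi_-)$ is the sum of the
curvatures of two orthogonal planes. So the least eigenvalues of $A^+$
and $A^-$ have non--negative sum. Since $\tr A^\pm=r$, the greatest ones
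have sum at most $2r$.

At any point write $u=a\phi_+$, $v=b\phi_-$ and
$m_\pm=(A^\pm\phi_\pm,\phi_\pm)-r$, so that $m_++m_-\le0$. With
$\delta:=a^2-b^2$, equation (\ref{sum}) gives
$$
\tfrac12\big(|\n u|^2+|\n v|^2\big)=a^2m_++b^2m_-
\le\min(\delta\,m_+,\,-\delta\,m_-).
$$
In particular $|d\delta|^2\le c|\delta|$ for some constant $c$. Where
$\delta>0$ we have $m_-\le0$, so $\Delta\delta=-2\Delta b^2\le0$ by
(\ref{weitz}). Likewise $\Delta\delta\ge0$ where $\delta<0$.

Let $\chi$ be smooth, odd and non--decreasing, with $\chi=1$ on
$[1,\infty)$. Then
$$
\Big|\int_M\chi(\delta/\varepsilon)\,\Delta\delta\Big|
=\frac1\varepsilon\int_M\chi'(\delta/\varepsilon)\,|d\delta|^2
\le c\,\max\chi'\cdot\vol\{0<|\delta|\le\varepsilon\},
$$
and the right hand side tends to $0$ with $\varepsilon$. It follows that
$\delta\Delta\delta=0$ everywhere. Hence $\delta$ and $a$ are constant,
and Corollary \ref{const} applies.

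The product type was identified in Section 6. In the Sasakian case $h$ is
K\"ahler--Einstein, and for the complex orientation $A^+$ has eigenvalues
$r,0,0$. Then $A^-\ge0$, so $\cR\ge0$. Tachibana's Bochner formula
\cite{Tachibana} gives the pointwise inequality
$\frac12\Delta|R|^2\ge|\n R|^2$, and by (\ref{stokes}) the metric $h$ is
locally symmetric. It is thus modelled on $\mathbb CP^2$ or on
$S^2\times S^2$. In the first case $g$ has constant curvature, and in the
second it is of product type.
\end{proof}

\end{document}
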